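\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\BR}{\mathbb R}
\newcommand{\MP}{\mathbf P}
\newcommand{\ME}{\mathbf E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\mI}{\mathbf 1}
\newcommand{\md}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exm}{Example}

\begin{document}

\title[An exact criterion for multiple collisions]{An Exact Criterion for Multiple Collisions\\ of Competing Brownian Particles}
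\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a finite system of competing Brownian particles to have multicollisions with a prescribed pattern. It involves one exponent for each block of consecutive ranks, given by a min-max formula. For four particles, the condition reduces to the sign of an explicit integral, and it cannot be expressed by finitely many polynomial inequalities. We also show that the largest ratio of diffusion coefficients which always rules out collisions of $n$ particles has order $n^2\log n$. This sharpens the work of Bruggeman and Sarantsev (2018) and Ichiba and Sarantsev (2017).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A preview of the results}

Let $N$ particles move on the line, the $k$th from the left diffusing with drift $g_k$ and variance $a_k=\si_k^2>0$ per unit time. Write $Y_1\le\dots\le Y_N$ for their ordered positions. A \emph{total collision} is a time $t>0$ with $Y_1(t)=\dots=Y_N(t)$. We say that a system \emph{has} collisions of some kind if they occur with positive probability.

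Bruggeman and Sarantsev \cite{BS} found sufficient conditions for the absence of total collisions and of other patterns of collision. Theorem~\ref{main} below is a necessary and sufficient condition, for every $N$ and every pattern. Theorem~\ref{four} evaluates it for $N=4$. Both need some notation, so we begin with three results which need none.

For three particles, the answer is the inequality $2a_2\ge a_1+a_3$. For four, no answer of this kind exists.

\begin{thm}\label{nonalg}
Let $\beta=\pi/\arccos\sqrt{3/8}-2=1.445\ldots$ There are constants $0<c<C$ such that, for all small $\eps>0$, the system with
$$(a_1,a_2,a_3,a_4)=(\eps^2,\eps^2,3,5+\de)$$
has no total collisions if $0\le\de\le c\eps^\beta$, and has them if $C\eps^\beta\le\de\le\eps$. Consequently, the set of $(a_1,\dots,a_4)$ without total collisions is not semialgebraic.
\end{thm}

Let $\rho_n$ be the supremum of those $M$ for which no system, of any size, with $\max_ka_k\le M\min_ka_k$ has collisions of $n$ particles.

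\begin{thm}\label{ratio}
For all $n\ge3$ we have $n^2/(18\pi)\le\rho_n\le750\,n^2\log n$. For all sufficiently large $n$, we have $\rho_n\ge n^2\log n/2500$.
\end{thm}

\begin{thm}\label{blocks}
Split the ranks into three consecutive nonempty blocks, of sizes $m_1,m_2,m_3$. Let $T_i$ be the average of $a_k$ over the $i$th block. If, for at least one such splitting,
\begin{equation}\label{blockineq}
\frac{T_2-T_1}{m_1+m_2}\ge\frac{T_3-T_2}{m_2+m_3},
\end{equation}
then there are no total collisions.
\end{thm}

\subsection{Relation to previous results}

Following \cite{IK,IKS}, Sarantsev \cite{S} proved that all triple collisions are absent exactly when the sequence $(a_k)$ is concave. For collisions of four or more particles, we know only of sufficient conditions for absence. Theorem 2.3 of \cite{BS} excludes total collisions under $2N-3$ simultaneous linear inequalities, and Theorem 2.4 there treats general patterns. Ichiba and Sarantsev \cite[Corollary 2.2]{IS}, building on \cite{IKS}, excluded total collisions when
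\begin{equation}\label{IScond}
\max_ka_k\le\frac{N-1}{2N}\sum_{k=1}^Na_k,
\end{equation}
and deduced that $\rho_n\ge(n-1)/2$.

Our results also settle two points raised in \cite{BS}. First, Theorem~\ref{blocks} with block sizes $1,2,1$ is the condition $a_1+a_4\le a_2+a_3$ of \cite[Theorem 1.3]{BS}, for which no extension to $N\ge5$ was found there. Second, \cite{BS} asks whether $2a_k\ge a_{k-1}+a_{k+1}$ prevents collisions of the ranks $k-1,k,k+1$. It does not: take $k=3$ in Theorem~\ref{nonalg}.

We do not obtain an integral formula for $N\ge5$, nor the sharp constant in Theorem~\ref{ratio}.

\subsection{Outline of the proofs}

The gaps between particles form a reflected Brownian motion in an orthant. We construct a homogeneous harmonic function for it, whose degree decides whether the corner is hit. Such an exponent was found by Varadhan and Williams \cite{VW} for a wedge, and by Kwon and Williams \cite{KW} for cones with smooth cross-section. Similar exponents for nonlinear elliptic equations are studied in \cite{ASS}. The orthant has edges, where boundary regularity is a problem, and we use monotonicity of the reflection map in its place. We then smooth the harmonic function from both sides. Smoothing was used to build Lyapunov functions for these processes in \cite{DW}.

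For $N=4$, the direction of the gap vector moves in a spherical triangle. There we use the formula for the stationary density of planar reflected Brownian motion from \cite{HLS,BCMR}. Theorem~\ref{nonalg} comes from the asymptotics of the resulting integral. The lower bounds in Theorem~\ref{ratio} use self-similar supersolutions, in the spirit of the Barenblatt equation (see \cite{AT}), and a separate argument when both extreme particles are fast.

\subsection{Organization of the paper}

Section 2 states the criteria. Section 3 treats reflected Brownian motion, and Section 4 contains the proofs for particles. Section 5 comments on asymmetric collisions. Two technical lemmas are proved in the Appendix.

\section{Definitions and Main Results}

\subsection{Notation}

Let $S=\BR^d_+$, $S_i=\{z\in S\mid z_i=0\}$, $S^*=S\setminus\{0\}$ and $\mI=(1,\dots,1)'$. Vectors are compared componentwise. We write $[A]_I$ for the principal submatrix with indices in $I$, and $y_\pm=\max(\pm y,0)$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. \emph{Homogeneous} means positively homogeneous of degree one.

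\subsection{Definitions}

As recalled in \cite{BS,S}, the ranked particles satisfy
\begin{equation}\label{ranked}
Y_k(t)=Y_k(0)+g_kt+\si_kB_k(t)+\tfrac12L_{k-1}(t)-\tfrac12L_k(t).
\end{equation}
Here the $B_k$ are independent standard Brownian motions and $L_0=L_N=0$. Each other $L_k$ is continuous and nondecreasing, starts at $0$, and grows only when $Y_k=Y_{k+1}$.

\begin{defn}
Let $\varnothing\ne J\subseteq\{1,\dots,N-1\}$. A \emph{multicollision with pattern $J$} is a time $t>0$ at which $Y_k(t)=Y_{k+1}(t)$ for all $k\in J$.
\end{defn}

Put $d=N-1$. The gaps $Z_k=Y_{k+1}-Y_k$ form a reflected Brownian motion in $S$. Its covariance and reflection matrices are symmetric and tridiagonal, with
\begin{equation}\label{AR}
A_{kk}=a_k+a_{k+1},\qquad A_{k,k+1}=-a_{k+1},\qquad R_{kk}=1,\qquad R_{k,k+1}=-\tfrac12.
\end{equation}
Let $r_i$ be the $i$th column of $R$, and set
$$\CA F=\tfrac12\sum_{i,j}A_{ij}\partial_i\partial_jF,\qquad\Gamma F=\tfrac12(\nabla F)'A\nabla F,\qquad D_iF=r_i\cdot\nabla F.$$

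\begin{defn}
A \emph{test function} has the form $F(z)=P(z)/(z_1+\dots+z_d)^{m-1}$, where $P$ is a form of some degree $m$ which is positive on $S^*$. It belongs to $\CF_\pm$ if $\pm D_iF>0$ on $S_i\setminus\{0\}$ for every $i$. For any smooth homogeneous $F>0$ on $S^*$, put
$$\ka_F=1+F\CA F/\Gamma F.$$
\end{defn}

Inside the orthant, $F(Z)$ behaves like a time-changed Bessel process of variable dimension $\ka_F(Z)$.

\subsection{A necessary and sufficient condition}

\begin{thm}\label{main}
For all $N\ge2$ and $a_1,\dots,a_N>0$,
\begin{equation}\label{minmax}
\sup_{F\in\CF_+}\min_{S^*}\ka_F=\inf_{F\in\CF_-}\max_{S^*}\ka_F.
\end{equation}
Denote this number by $\ka(a_1,\dots,a_N)$. Whatever the drifts and the initial positions, the system has multicollisions with pattern $J$ if and only if
$$\ka(a_k,\dots,a_l)<2\quad\text{for some $k<l$ with }J\subseteq\{k,\dots,l-1\}.$$
In particular, there are no total collisions if and only if $\ka(a_1,\dots,a_N)\ge2$.
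\end{thm}

Thus only blocks of consecutive ranks matter, and the conditions that \cite[Theorem 2.4]{BS} imposes on disconnected supersets of $J$ can be dropped. Whenever $\ka\ne2$, a single polynomial $P$ certifies the answer. The method of \cite{BS} corresponds to the functions $F=(z'Qz)^{1/2}$, and \eqref{minmax} shows that it becomes exact once higher degrees are allowed.

\subsection{The case of four particles}

Let $N=4$, and identify $x\in\BR^3$ with $z=A^{1/2}x$. The unit vectors $x$ with $z\in S$ form a spherical triangle $\Sigma$, with sides $\Sigma_k=\{z_k=0\}$. Its angles satisfy $\cos\xi_{ij}=-A_{ij}/\sqrt{A_{ii}A_{jj}}$. Orient the sphere, and let $\mathbf t$ be the unit tangent to the positively oriented boundary of $\Sigma$. The angle of reflection on $\Sigma_k$ is
$$\ta=\arctan(v_k\cdot\mathbf t),\qquad v_k=\sqrt{A_{kk}}\,A^{-1/2}r_k.$$
Let $f$ map the upper half-plane conformally onto $\Sigma$, with $f(\infty)$ not a vertex. This is a classical Schwarz triangle map, expressed by hypergeometric functions. The function conjugate to $\ta$ is
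\begin{equation}\label{conj}
\tilde\ta(f(t))=\frac1\pi\int_\BR\log|t-u|\,\md\ta(f(u)),
\end{equation}
where the Stieltjes measure includes the jumps at the vertices. With $\md s$ denoting arc length, put
\begin{equation}\label{I}
\CI=\int_{\Sigma_2}\frac{2(a_3+a_4)z_1+(5a_3-3a_4-a_1-a_2)z_3}{(a_3+a_4)z_1^2+4a_3z_1z_3+(a_1+a_2+4a_3)z_3^2}\;e^{\tilde\ta}\cos\ta\,\md s.
\end{equation}

\begin{thm}\label{four}
Four particles have no total collisions if and only if $\CI\ge0$.
\end{thm}

\begin{exm}
Theorems~\ref{main} and~\ref{four} decide every pattern for $N=4$. The pattern $Y_1=Y_2$, $Y_3=Y_4$ is absent if and only if $\CI\ge0$. The pattern $Y_1=Y_2=Y_3$ is absent if and only if $\CI\ge0$ and $2a_2\ge a_1+a_3$.
\end{exm}

\section{Reflected Brownian Motion in the Orthant}

\subsection{Definitions and known facts}

In this section, $A$ is any positive definite matrix. The matrix $R$ has unit diagonal and nonpositive off-diagonal entries, and $I-R$ has spectral radius less than one.

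Let $X$ be a continuous path with $X(0)\in S$. Call $L$ \emph{admissible} if it is continuous and nondecreasing, $L(0)=0$, and $X+RL\in S$. There is a unique admissible $L$ for which $L_i$ grows only when $Z=X+RL$ lies in $S_i$. It is called the \emph{regulator}, and it is Lipschitz in $X$ for the uniform norm \cite{HR}. If $X=z+B$, where $B$ is a Brownian motion with covariance $A$, then $Z$ is a strong Markov process, the \emph{SRBM with data $(R,A)$}. It \emph{hits} a set if it visits it at a positive time with positive probability.

\begin{prop}\label{known}
(a) \cite[Theorem 7.2]{CY} The regulator is the smallest admissible $L$.

(b) \cite[Proposition 3.2]{BS} Whether $Z$ hits $\bigcap_{i\in J}S_i$ depends neither on $z$ nor on the drift of $B$.

(c) \cite[Theorems 3.8, 3.9]{BS} The process $Z$ hits $\bigcap_{i\in J}S_i$ if and only if, for some $I\supseteq J$, the SRBM with data $([R]_I,[A]_I)$ hits the origin.

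(d) \cite{VW}, \cite[Theorem 2.12]{S} For $d=2$, the origin is not hit if and only if $R_{12}A_{22}+R_{21}A_{11}\ge2A_{12}$.
\end{prop}

By (b), we take all drifts to be zero from now on.

\subsection{The main result for an SRBM}

Let $\phi_\al(x)=(x^\al-1)/\al$ for $\al\ne0$, and $\phi_0=\log$.

\begin{thm}\label{srbm}
Suppose all entries of $R^{-1}$ are positive. There are $\al\in\BR$ and a continuous homogeneous function $H:S^*\to(0,\infty)$ with the following properties.

(i) The process $\phi_\al(H(Z))$ is a local martingale until $Z$ reaches $0$.

(ii) The process $Z$ hits $0$ if and only if $\al>0$.

(iii) Both sides of \eqref{minmax} equal $2-\al$. The supremum is approached along functions $F$ for which $|z||\nabla F|/F$ is uniformly bounded.
\end{thm}

\subsection{Proof of Theorem~\ref{srbm}}

Write $z\preceq z'$ if $R^{-1}(z'-z)\ge0$. Call a function \emph{monotone} if it is nondecreasing for this order. The function $\ell(z)=\mI'R^{-1}z$ is monotone, and $D_i\ell=1$. Hence $\ell(Z)$ is a Brownian motion plus a nondecreasing process, and $Z$ leaves every bounded set.

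Suppose that $Z,Z'$ are driven by the same $B$ and start from $z\preceq z'$. Put $w=R^{-1}(z'-z)$. Since the off-diagonal entries of $R$ are nonpositive, $\min(L,L'+w)$ is admissible for $z+B$. Proposition~\ref{known}(a) gives $L\le L'+w$, that is,
\begin{equation}\label{order}
Z(t)\preceq Z'(t)\quad\text{for all }t.
\end{equation}

Call a locally bounded function $h$ \emph{harmonic} on a relatively open set $O\subseteq S^*$ if $h(Z)$, stopped on leaving any compact subset of $O$, is a martingale. In the interior of $S$, such a function is smooth and $\CA h=0$. Put $\dot h=\mI\cdot\nabla h$. The next lemma is proved in the Appendix.

\begin{lemma}\label{compact}
Let $O=\{z\in S\mid b_1<\ell(z)<b_2\}$, where $0<b_1<\ell(\mI)<b_2$. The monotone harmonic functions on $O$ with $h(\mI)=0$ and $\dot h(\mI)=1$ are uniformly bounded and equicontinuous on compact subsets of $O$.
\end{lemma}

\subsubsection{Proof of (i)}
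Let $\CK$ be the set of monotone harmonic functions on $S^*$ with $h(\mI)=0$ and $\dot h(\mI)=1$. By Lemma~\ref{compact}, it is a convex compact set for locally uniform convergence.

To see that $\CK\ne\varnothing$, let $h_n(z)$ be the probability that $\ell(Z)$ reaches $n$ before $1/n$. This function is harmonic on $\{1/n<\ell<n\}$, and it is monotone by \eqref{order}. It is not constant in the interior, because it tends to $0$ and to $1$ at interior points of the two level sets. Harnack's inequality for the functions $D_ih_n\ge0$ therefore gives $\dot h_n(\mI)>0$. By Lemma~\ref{compact}, a subsequence of $(h_n-h_n(\mI))/\dot h_n(\mI)$ converges to an element of $\CK$.

By Brownian scaling, the maps
$$T_\la h(z)=\frac{h(\la z)-h(\la\mI)}{\la\dot h(\la\mI)},\qquad\la>0,$$
send $\CK$ continuously into itself, and $T_\la T_\mu=T_{\la\mu}$. By the Schauder--Tychonoff theorem, each has a fixed point. The fixed sets for $\la=2^{2^{-n}}$ are compact and nested. So some $h\in\CK$ is fixed for a dense set of $\la$, and then for all $\la$.

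For this $h$, the function $\la\dot h(\la\mI)$ is continuous and multiplicative, so it equals $\la^\al$ for some $\al$. Thus $h(\la\mI)=\phi_\al(\la)$, and
\begin{equation}\label{scaling}
h(\la z)=\la^\al h(z)+\phi_\al(\la).
\end{equation}
Every $z\in S^*$ lies between two positive multiples of $\mI$ in the order $\preceq$. Hence $H=\phi_\al^{-1}(h)$ is well defined, and it is homogeneous by \eqref{scaling}.

\subsubsection{Proof of (ii)}
If $\eps<H(z)<b$, then $H(Z)$ reaches $\eps$ before $b$ with probability
$$\frac{\phi_\al(b)-\phi_\al(H(z))}{\phi_\al(b)-\phi_\al(\eps)}.$$
As $\eps\to0$, this has a positive limit exactly when $\al>0$. Since level $b$ is reached in finite time, the limit is the probability of reaching $0$ first. This proves (ii).

\subsubsection{Proof of (iii)}
For a smooth homogeneous $F>0$ and any $\al'$,
\begin{equation}\label{ito}
\CA\phi_{\al'}(F)=F^{\al'-2}(\ka_F-2+\al')\,\Gamma F.
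\end{equation}
Let $F\in\CF_+$ and $\al'=2-\min\ka_F$. Then $\phi_{\al'}(F(Z))$ is a local submartingale. Multiply $F$ by a constant so that $F\le H$, with $F(z)=H(z)=1$ at some point $z$. Start $Z$ at $z$, and let $\tau$ be the exit time of $H(Z)$ from $(1/2,2)$. If $\al'<\al$, then $\phi_{\al'}\circ\phi_\al^{-1}$ is strictly concave, and
$$0\le\ME\phi_{\al'}(F(Z(\tau)))\le\ME\phi_{\al'}(H(Z(\tau)))<0.$$
This is impossible, so $\min\ka_F\le2-\al$. Reversing the inequalities shows that $\max\ka_F\ge2-\al$ for $F\in\CF_-$.

It remains to construct nearly optimal test functions. On a compact subset of $S^*$ we have $z'\preceq(1+C|z-z'|)z$. As $H$ is monotone and homogeneous, $H$ and $h$ are locally Lipschitz.

We first extend $h$ beyond the orthant. For $x\in\BR^d$, let $l(x)$ be the least $l\ge0$ with $x+Rl\in S$, and put $\Pi x=x+Rl(x)$. The vector $l(x)$ is the fixed point of $l\mapsto((I-R)l-x)_+$, so $\Pi$ is Lipschitz. Set $h(x)=h(\Pi x)$ on $\{\ell>0\}$. This extension satisfies \eqref{scaling} and has two further properties.
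\begin{itemize}
\item $D_ih=0$ on $\{x_i<0\}$. Indeed, there $l_i(x)\ge-x_i>0$, so a small shift of $x$ along $r_i$ does not change $\Pi x$.
\item $\CA h\le0$ in the sense of distributions. Indeed, the SRBM started at $\Pi x$ lies in $S$ and satisfies $Z(t)\succeq x+B(t)$, so $Z(t)\succeq\Pi(x+B(t))$. Hence $\ME h(x+B(\tau))\le\ME h(Z(\tau))=h(x)$ whenever $\tau$ is the exit time of $B$ from a small neighborhood of $0$.
\end{itemize}

Take a smooth probability density $\chi$ with compact support in the open orthant, and put $h^\pm_\eps(z)=\int h(z\pm\eps y)\chi(y)\,\md y$. These functions are smooth where $\ell\ge C\eps$. For $h^+_\eps$, use that $\CA h=0$ and $D_ih\ge0$ in the open orthant. For $h^-_\eps$, use the two properties above. We get
$$\pm\CA h^\pm_\eps\ge0\ \text{ on }S,\qquad\pm D_ih^\pm_\eps\ge0\ \text{ on }S_i.$$

To restore homogeneity, we average over many scales. Let $\eta$ be a smooth probability density supported in $(1,2)$, and let $\eta_\de(t)=\de^2\eta(\de^2t)$. Define
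$$f^\pm(z)=\frac1{1\pm\de}\left(\int h^\pm_{\exp(-t)}(z)\,\eta_\de(t+\log\ell(z))\,\md t\pm\de\,\phi_\al(\ell(z))\right).$$
Since $h^\pm_{\la\eps}(\la z)=\la^\al h^\pm_\eps(z)+\phi_\al(\la)$, the functions $f^\pm$ satisfy \eqref{scaling}.

On $S\cap\{\ell=1\}$, the functions $h^\pm_\eps$ and their gradients are bounded uniformly in small $\eps$. Also $\int(|\eta_\de'|+|\eta_\de''|)=O(\de^2)$. So the terms of $\nabla f^\pm$ and $\CA f^\pm$ in which $\eta_\de$ is differentiated are $O(\de^2)$. For small $\de$, we obtain on this set
$$|f^\pm-h|\le C\de,\qquad|\nabla f^\pm|\le C,\qquad\pm\CA f^\pm\ge-C\de,\qquad\pm D_if^\pm>0\text{ on }S_i.$$
Thus $F^\pm=\phi_\al^{-1}(f^\pm)$ is smooth, positive and homogeneous. Euler's identity $z\cdot\nabla F^\pm=F^\pm$ gives $\Gamma F^\pm\ge c$. Then \eqref{ito} yields $\pm(\ka_{F^\pm}-2+\al)\ge-C\de$.

Finally, approximate $F^\pm$ in $C^2$ by polynomials on the simplex $S\cap\{z_1+\dots+z_d=1\}$, and extend these homogeneously. This gives the required elements of $\CF_\pm$. \qed

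\section{Proofs of the Results for Particles}

\subsection{Proof of Theorem~\ref{main}}

For the matrix $R$ in \eqref{AR}, we have $(R^{-1})_{ij}=2i(N-j)/N>0$ when $i\le j$. So Theorem~\ref{srbm} proves \eqref{minmax} and the criterion for total collisions, with $\ka=2-\al$.

If $I=\{k,\dots,l-1\}$, then $([R]_I,[A]_I)$ are the data of the system $(a_k,\dots,a_l)$. By Proposition~\ref{known}(c), it remains to show that the origin is never hit when $I$ is not an interval.

In that case, $[R]_I$ and $[A]_I$ are block diagonal with at least two blocks. For each of two blocks, the corresponding process $\ell(Z)$ is nonnegative, and is a Brownian motion plus a nondecreasing process. It therefore dominates the one-dimensional reflection of that Brownian motion. The two Brownian motions are independent, so their reflections a.s.\ never vanish together at a positive time. \qed

\subsection{Proof of Theorem~\ref{blocks}}

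Let $G\in\BR^2_+$ be the vector of gaps between the average positions of the three blocks. By \eqref{ranked}, $G=G(0)+\tilde B+\tilde R\tilde L$ with $\tilde L$ nondecreasing, where
$$\tilde R_{21}=-\frac{m_1}{m_1+m_2},\qquad\tilde R_{12}=-\frac{m_3}{m_2+m_3}.$$
The covariances of $\tilde B$ are $\tilde A_{ii}=T_i/m_i+T_{i+1}/m_{i+1}$ and $\tilde A_{12}=-T_2/m_2$.

By Proposition~\ref{known}(a), the SRBM $\tilde G$ driven by $G(0)+\tilde B$ satisfies $0\le\tilde R^{-1}\tilde G\le\tilde R^{-1}G$. So $\tilde G$ vanishes at any total collision. But the inequality in Proposition~\ref{known}(d) for $(\tilde R,\tilde A)$ rearranges to \eqref{blockineq}. \qed

\subsection{Proof of Theorem~\ref{four}}

We first examine the vertices. At $\Sigma_i\cap\Sigma_j$, let $\ta_{ij}$ be the limit of $\ta$ along $\Sigma_i$, with its sign changed if $\Sigma_i$ is traversed away from the vertex. The inward normals $n_k=A^{1/2}e_k/\sqrt{A_{kk}}$ satisfy $n_k\cdot v_k=1$. Computing $n_j\cdot v_i$ at the vertex gives
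\begin{equation}\label{vertex}
\cos\xi_{ij}+\sin\xi_{ij}\tan\ta_{ij}=-R_{ji}\sqrt{A_{ii}/A_{jj}}.
\end{equation}
Multiplying this by the same identity with $i,j$ exchanged, we find
\begin{equation}\label{sine}
\sin\xi_{ij}\,\sin(\xi_{ij}-\ta_{ij}-\ta_{ji})=(1-R_{ij}R_{ji})\cos\ta_{ij}\cos\ta_{ji}>0.
\end{equation}
Hence $\al_{ij}:=(\ta_{ij}+\ta_{ji})/\xi_{ij}<1$.

Extend $\ta$ to a bounded harmonic function on $\Sigma$. Formula \eqref{conj} gives its conjugate in the interior too, so $p+iq=e^{\tilde\ta-i\ta}$ is holomorphic, with $p>0$. It is smooth up to the open sides. At a vertex, $\ta$ jumps by $-\al_{ij}\xi_{ij}$, so $e^{\tilde\ta}\asymp r^{-\al_{ij}}$ at distance $r$ from it. In particular, $p$ is integrable over $\Sigma$ and over its sides.

Let $u$ be smooth on $\Sigma$, and let $\Delta$ be the spherical Laplacian. Green's formula and the Cauchy--Riemann equations give
$$\int_\Sigma p\,\Delta u=-\oint p\,\partial_nu\,\md s+\oint q\,\partial_{\mathbf t}u\,\md s=-\oint p\,(\partial_nu+\tan\ta\,\partial_{\mathbf t}u)\,\md s.$$
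To justify this, remove discs of radius $r$ about the vertices; their arcs contribute $O(r^{1-\al_{ij}})$.

Now let $\psi$ be smooth on $S^*$, with $\psi(\la z)=\psi(z)+\log\la$. We claim that
$$\gamma=2\int_\Sigma p\,\CA\psi+\sum_{k=1}^3\sqrt{A_{kk}}\int_{\Sigma_k}p\,D_k\psi\,\md s$$
does not depend on $\psi$. Indeed, the difference $u$ of two such functions is constant on rays. So $2\CA u=\Delta u$ on $\Sigma$, and $\sqrt{A_{kk}}D_ku=\partial_nu+\tan\ta\,\partial_{\mathbf t}u$ on $\Sigma_k$. The claim follows from the previous display.

Take $\psi=\log F$, so that $\CA\psi=(\ka_F-2)\Gamma F/F^2$. If $\ka<2$, there is $F\in\CF_-$ with $\max\ka_F<2$, and so $\gamma<0$. If $\ka\ge2$, Theorem~\ref{srbm}(iii) provides $F\in\CF_+$ with $\ka_F\ge2-\eps$ and with $\Gamma F/F^2\le C$ on $\Sigma$, where $C$ does not depend on $\eps$. So $\gamma\ge0$. Thus total collisions are absent exactly when $\gamma\ge0$.

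To compute $\gamma$, let $\omega$ be the root with positive imaginary part of
$$(a_3+a_4)\omega^2-2a_3\omega+a_3+\tfrac14(a_1+a_2)=0.$$
The linear form $\zeta=z_1/2+z_2+\omega z_3$ does not vanish on $S^*$, and $\Gamma\zeta=0$. Take
$$\psi=\operatorname{Re}(b\log\zeta),\qquad b=i(\ol\omega-\tfrac12)/\operatorname{Im}\omega.$$
Then $\operatorname{Re}b=1$, as required, and $\CA\psi=0$. Moreover,
$$D_1\zeta=0,\qquad D_2\zeta=\tfrac34-\tfrac12\omega,\qquad D_3\zeta=\omega-\tfrac12.$$
So $D_1\psi=0$ everywhere, and $D_3\psi=0$ on $\Sigma_3$, where $\zeta$ is real. On $\Sigma_2$,
$$D_2\psi=\frac{\frac14z_1+\left(\frac32\operatorname{Re}\omega-\frac12|\omega|^2-\frac38\right)z_3}{\frac14z_1^2+z_1z_3\operatorname{Re}\omega+|\omega|^2z_3^2},$$
which is half the fraction in \eqref{I}. Therefore $\gamma=\frac12\sqrt{A_{22}}\,\CI$. \qed

\subsection{Proof of Theorem~\ref{nonalg}}\label{secnonalg}

All estimates here are uniform in $0\le\de\le\eps$, for small $\eps$. Put $\xi=\arccos\sqrt{3/8}$. Then $\xi_{13}=\pi/2$, $\xi_{12}=\pi/2+O(\eps)$ and $\xi_{23}=\xi+O(\eps)$. So the triangle stays nondegenerate, and $\Sigma_2$ has length $s_1=\pi/2+O(\eps)$.

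Choose the orientation in which $\Sigma_2$ starts from $\Sigma_2\cap\Sigma_3$, and let $s$ be arc length from that vertex. On $\Sigma_2$ we have $z_3\asymp s$ and $z_1\asymp\eps(s_1-s)$. So the denominator in \eqref{I} is $\asymp(s+\eps)^2$.

On each side, $\tan\ta$ is a linear combination of the sine and cosine of arc length. It is therefore determined by its end values \eqref{vertex}. This gives the following.
\begin{itemize}
\item On $\Sigma_1$, $\ta=0$.
\item On $\Sigma_3$, $\ta$ has a bounded derivative, and $\ta_{31}=0$. Since $\frac12\sqrt{8/3}=1/(2\cos\xi)$, we have $\ta_{32}=2\xi-\pi/2+O(\eps)$.
\item On $\Sigma_2$, $\tan\ta=b_1\sin s+b_2\cos s$ with $b_1\asymp1/\eps$ and $b_2=O(1)$.
\end{itemize}
Hence, on $\Sigma_2$,
\begin{equation}\label{theta}
\cos\ta\asymp\frac\eps{s+\eps},\qquad|\ta'(s)|\le\frac{C\eps}{(s+\eps)^2},\qquad\ta_{21}=\frac\pi2+O(\eps).
\end{equation}
By \eqref{sine}, $1-\al_{12}\asymp\eps$ and $\al_{23}\le1-c$. The next lemma is proved in the Appendix.

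\begin{lemma}\label{potential}
For a suitable choice of $f$, we have on $\Sigma_2$
$$e^{\tilde\ta}\asymp(s+\eps)^\beta(1+\eps/s)^{\al_{23}}(s_1-s)^{-\al_{12}}.$$
\end{lemma}

Write $\CI=2(8+\de)\CI_1-(3\de+2\eps^2)\CI_3$, where $\CI_j$ is the integral \eqref{I} with numerator $z_j$. Since $1<\beta<2$,
\begin{align*}
\CI_1&\asymp\eps^2\int_0^{s_1}(s+\eps)^{\beta-3}(1+\eps/s)^{\al_{23}}(s_1-s)^{1-\al_{12}}\,\md s\asymp\eps^\beta,\\
\CI_3&\asymp\eps\int_0^{s_1}s(s+\eps)^{\beta-3}(1+\eps/s)^{\al_{23}}(s_1-s)^{-\al_{12}}\,\md s\asymp\frac\eps{1-\al_{12}}\asymp1.
\end{align*}
As $\eps^2=o(\eps^\beta)$, Theorem~\ref{four} gives the first assertion.

Suppose the set in question were semialgebraic. By the Tarski--Seidenberg theorem, the infimum of those $\de\ge0$ which give total collisions would be a semialgebraic function of $\eps$. By Puiseux's theorem, it would be asymptotic to a multiple of a rational power of $\eps$, so $\beta$ would be rational. But $2\cos2\xi=-1/2$ is not an algebraic integer, so $\xi/\pi$ is irrational. \qed

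\subsection{Proof of Theorem~\ref{ratio}}

Write $\ol Y=N^{-1}\sum_kY_k$. This is a Brownian motion with variance $N^{-2}\sum_ka_k$.

\subsubsection{The upper bound}
We show that total collisions occur if $N\ge3$, $a_k\le1$ for $k<N$, and $a_N\ge750N^2\log N$. In this case the variance $v$ of $\ol Y$ is at least $750\log N$.

Start with $Y_1(0)=0$ and $\ol Y(0)=1$. Let $\tau$ be the exit time of $\ol Y$ from $(0,2)$, so that $\ME\tau=1/v$. Put $p=2\log N$, and apply It\^o's formula to $(\eps+\sum_k(Y_k)_-^p)^{2/p}$. This function is symmetric, so the local times contribute nothing. Before $\tau$ we have $Y_N>0$, so only ranks $k<N$ contribute to the drift. By H\"older's inequality, the drift is at most $(p-1)N^{2/p}\le2e\log N$. Letting $\eps\to0$, we get $\ME(Y_1(\tau))_-^2\le2e/750$. Therefore $U=\ol Y-Y_1$ satisfies
$$\ME\sqrt{U(\tau)}\le\tfrac12\sqrt2+(2e/750)^{1/4}<1.$$

Repeat this step, using translation and scaling. We obtain stopping times $\tau_j$ for which $\ME\sqrt{U(\tau_j)}$ decays geometrically, and $\tau_{j+1}-\tau_j$ has conditional mean $U(\tau_j)^2/v$. These conditional means are a.s.\ summable. So $\tau_j$ has a finite limit, and $U$ vanishes there.

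\subsubsection{The quadratic lower bound}
By Theorem~\ref{main} and scaling, the lower bounds reduce to excluding total collisions for $N\ge n$ particles with $1\le a_k\le M$. For a function $u$ on $\BR$, put
$$\CR_au=a(u'-u^2)+yu.$$
This expression is concave in $u$.

\begin{lemma}\label{product}
Let $u_1\le\dots\le u_N$ be Lipschitz on $\BR$ and $C^1$ away from $0$, with $\liminf_{|y|\to\infty}u_k(y)/y>0$. If $\mu:=\sum_k\inf_y\CR_{a_k}u_k(y)>3$, then there are no total collisions.
\end{lemma}

\begin{proof}
For $s>0$ and $y\in\BR^N$, put $p(s,y)=s^{-\mu/2}\exp\bigl(-\sum_k\int_0^{y_k/\sqrt s}u_k\bigr)$. Then, almost everywhere,
$$\frac12\sum_ka_k\partial_k^2p-\partial_sp=\frac p{2s}\Bigl(\mu-\sum_k(\CR_{a_k}u_k)(y_k/\sqrt s)\Bigr)\le0.$$
Also $(\partial_{k+1}-\partial_k)p\le0$ when $y_k=y_{k+1}$. So, for all $T>0$ and $x\in\BR$, the process $p(T-t,Y(t)-x\mI)$ is a nonnegative supermartingale on $[0,T)$. (The lack of smoothness is harmless, since $Y_k$ spends zero time at $x$.)

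Put $G(y)=\int_0^\infty\!\int_\BR p(s,y-x\mI)\,\md x\,\md s$. Integrating over $T$ and $x$ gives $\ME G(Y(\tau))\le G(Y(0))$ for every bounded stopping time $\tau$. Since $\mu>3$ and $p$ has Gaussian decay, $G$ is finite off the diagonal and infinite on it. So the diagonal is not reached from outside.
\end{proof}

Let $\CN$ be a standard normal variable with distribution function $\Phi$, and let $\ol\Phi=1-\Phi$. For $M,M'\ge1$, put
$$u(y)=\frac{\Phi(y)-1/2}{\sqrt M}+\frac y{2M},\qquad v(y)=-\frac{\ol\Phi(y)}{2\sqrt{M'}}-\frac{y_-}{2M'}.$$
Let $q(y)=\ME(\CN-y)_+=\Phi'(y)-y\ol\Phi(y)$. We claim that
\begin{equation}\label{uv}
\CR_au\ge\frac{\ME|\CN-y|}{2\sqrt M}\quad(1\le a\le M),\qquad\CR_av\ge\frac{q(y)}{4\sqrt{M'}}\quad(1\le a\le M').
\end{equation}
Indeed, let $w$ be nondecreasing with $|w|\le1/(2\sqrt M)$. Then $(w+\frac y{2M})^2\le\frac1{2M}+\frac{y^2}{2M^2}$, and so $\CR_a(w+\frac y{2M})\ge w'+yw$. This gives the first bound. With $M'$ in place of $M$, it gives the second for $y<0$.

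For $y>0$ we have $\ol\Phi^2\le q\le\Phi'$, because $q-\ol\Phi^2$ decreases to $0$. Hence $v'-v^2\ge(\Phi'-q/2)/(2\sqrt{M'})\ge0$, and the second bound follows.

Taking $u_k=u$ for all $k$ gives $\mu\ge N/\sqrt{2\pi M}$. This exceeds $3$ when $M<N^2/(18\pi)$.

\subsubsection{The logarithmic factor: one end is slow}
From now on, $N$ is large and $M=N^2\log N/2500$. Suppose, for a contradiction, that there are total collisions. Then \eqref{IScond} fails, so $\sum_ka_k\le3M$.

First assume that $\min(a_1,a_N)<N^{3/2}$. By symmetry, we may take $a_1<N^{3/2}$. Let $\ol a_k$ be the average of $a_1,\dots,a_k$. For $2\le k\le N/2$, inequality \eqref{blockineq} fails with middle block $\{k\}$. So
$$\ol a_k-\ol a_{k-1}=\frac{a_k-\ol a_{k-1}}k<\frac{3M}{(N-k)(N-k+1)}\le\log N.$$
Therefore $a_k\le a_1+2k\log N\le M':=2N^{3/2}$ for all $k\le N/2$.

Apply Lemma~\ref{product} with $u_k=(u+v)/2$ for $k\le N/2$, and $u_k=u/2$ otherwise. By concavity and \eqref{uv}, every $\CR_{a_k}u_k$ is nonnegative. For $k\le N/2$,
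$$\CR_{a_k}u_k\ge\frac{|y|}{4\sqrt M}+\frac{q(y)}{8\sqrt{M'}}\ge\frac{25}{4N}.$$
Here the first term suffices when $y\ge\frac12\sqrt{\log N}$. For smaller $y$, the second term is at least $N^{-7/8-o(1)}$. Thus $\mu\ge25/8-o(1)>3$, a contradiction.

\subsubsection{The logarithmic factor: both ends are fast}
Now assume that $a_1,a_N\ge N^{3/2}$. Put $X_k=\si_kB_k$, with average $\ol X$, and
$$U=\left(\frac{Y_N-\ol Y}{\si_N},\frac{\ol Y-Y_1}{\si_1}\right),\qquad W=U(0)+\left(\frac{X_N-\ol X}{\si_N},\frac{\ol X-X_1}{\si_1}\right).$$
The norm $|U|$ is a positive homogeneous function of the gap vector. Multiply the function $H$ of Theorem~\ref{srbm} by a constant so that $H\ge|U|$, with $H=|U|=1$ at some point, and start the system there. Since $\al>0$, the process $H(Z)^\al$ is a nonnegative local martingale until $Z$ reaches $0$. By Jensen's inequality,
\begin{equation}\label{contra}
\ME\log|U(\tau)|\le0
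\end{equation}
for every finite stopping time $\tau$ which precedes that moment. We construct a $\tau$ for which this fails.

\emph{Step 1: comparison with a planar process.}
Let $V$ be the coordinatewise reflection of $W$ at zero. Since $U\ge0$ and $U-W$ is nondecreasing, $U\ge V$. Put $\eps=N^{-2}$ and $\de=\log^{-2}N$, and let $\tau$ be the exit time of $|V|$ from $(\eps,5)$.

The covariance matrix of $W$ is $I+O(N^{-1/2})$. Before $\tau$, the drift of $\log|V|$ is therefore $O(N^{-1/2})|V|^{-2}$, while that of $\log^2|V|$ is at least $\frac12|V|^{-2}$. Reflection contributes to neither. Consequently, for any starting point in the annulus and any stopping time $\tau'\le\tau$,
\begin{equation}\label{almost}
\bigl|\ME\log|V(\tau')|-\log|V(0)|\bigr|\le CN^{-1/2}\log^2N.
\end{equation}
It now suffices to show that
\begin{equation}\label{goal}
\MP\bigl(|V(\tau)|=\eps,\ |U(\tau)|\ge e\eps\bigr)\ge c\de^5/\log N.
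\end{equation}
Indeed, this gives $\ME\log|U(\tau)|\ge c\log^{-11}N-CN^{-1/2}\log^2N>0$, contrary to \eqref{contra}.

\emph{Step 2: the inner particles spread out.}
Let $m=\lfloor N/2\rfloor$. Let $Q(y)$ be the sum of the last $m$ coordinates of $y$ minus the sum of the first $m$. By \eqref{ranked},
\begin{equation}\label{Q}
Q(Y)=Q(Y(0))+Q(X)+\tfrac12(L_m+L_{N-m}).
\end{equation}
Let $Q^\circ$ be the analogous process, with $m-1$ in place of $m$, for the system driven by $X_2,\dots,X_{N-1}$ from $Y_2(0),\dots,Y_{N-1}(0)$. The vector $(L_2,\dots,L_{N-2})$ is admissible for that system, so it dominates its regulator. With $\tilde W=U(0)+(B_N,-B_1)$, this gives
\begin{equation}\label{Qlow}
Q(Y(1))\ge\si_N\tilde W_1(1)+\si_1\tilde W_2(1)+Q^\circ(1).
\end{equation}

The variable $Q^\circ(1)$ is independent of $\tilde W$. We claim that $\MP(Q^\circ(1)\ge N/2)\ge1/3$. In terms of the gaps, $Q=\frac12\bigl((R^{-1}z)_m+(R^{-1}z)_{N-m}\bigr)$ is monotone, and the same holds for $Q^\circ$. By \eqref{order}, we may therefore assume that the inner particles start at one point.

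By Proposition~\ref{known}(a), regulators are convex functions of the driving path, and hence so is $Q^\circ(1)$. Write the driving path as $X^0+X^1$, where $X^0$ is a standard Brownian motion and $X^1$ is independent, with variances $a_k-1$. By convexity and the symmetry of $X^1$, with conditional probability at least $1/2$ the value of $Q^\circ(1)$ for $X^0+X^1$ is at least its value for $X^0$. The system driven by $X^0$ has the law of ordered independent Brownian motions. For it, $Q^\circ(1)/N\to\ME|\CN|>1/2$ in probability. This proves the claim.

\emph{Step 3: $V$ approaches the origin.}
Suppose $U_1(0)\ge1/2$; otherwise exchange the roles of the two coordinates. With probability at least $c\de^5$,
$$\tilde W\in(2\de,2)\times(-\de,2)\ \text{ on }[0,1],\qquad\tilde W_1(1)\le3\de,\qquad\tilde W_2(1)\le\de.$$
This holds because the time-one heat kernel of an interval is comparable to the product of the distances to its boundary. By Doob's inequality, $|W-\tilde W|\le\de$ on $[0,1]$ outside an event of probability $O(1/N)$. Combine this with Step 2, \eqref{Qlow} and $\de\sqrt M=o(N)$. With probability at least $c\de^5$, we get
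\begin{equation}\label{timeone}
\tau>1,\qquad|V(1)|\le6\de,\qquad Q(Y(1))\ge N/4.
\end{equation}

Condition on the past at time $1$, on the event \eqref{timeone}. Let $\tau'$ be the next exit time of $|V|$ from $(\eps,12\de)$. By \eqref{almost}, $|V(\tau')|=\eps$ with probability at least $c/\log N$.

It\^o's formula for $|V|^2$ gives $\ME(\tau'-1)\le C\de^2$. The variance of $Q(X)$ is at most $3M$ per unit time. So, by \eqref{Q},
$$\MP\bigl(Q(Y(\tau'))<N/8\bigr)\le CM\de^2/N^2\le C\log^{-3}N.$$
Hence, with conditional probability at least $c/\log N$, we have $\tau=\tau'$, $|V(\tau)|=\eps$ and $Q(Y(\tau))\ge N/8$. On this event $Y_N(\tau)-Y_1(\tau)\ge1/4$, and so $|U(\tau)|\ge1/(8\sqrt M)\ge e\eps$. This proves \eqref{goal}, and with it Theorem~\ref{ratio}. \qed

\section{Systems with Asymmetric Collisions}

In the model of \cite{KPS}, the local time of a collision is shared unequally between the two particles. The gaps still form an SRBM with covariance $A$. Its reflection matrix is tridiagonal, satisfies the assumptions of Section 3, and has strictly negative entries next to the diagonal; see \cite[Section 2.2]{S}. This matrix and its submatrices on intervals are irreducible, so their inverses have positive entries. Theorem~\ref{main} and its proof therefore hold for these systems, with the exponent of each block computed from the corresponding submatrices.

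\section{Appendix}

\subsection{Proof of Lemma~\ref{compact}}

In the interior of $S$, each $D_ih$ is nonnegative and is annihilated by $\CA$. The function $\dot h$ is a combination of these with positive coefficients. So $|\nabla h|\le C\dot h$, and $w\cdot\nabla h\ge\dot h$ whenever $w\succeq\mI$. By Harnack's inequality, $h$ is uniformly bounded on compact subsets of the interior of $O$.

Let $z$ range over a compact subset of $O$, and put $z^\pm_\eps=(1\pm\Lambda\eps)z+\eps\mI$. There $R^{-1}z\ge c\mI$. So we can fix $\Lambda$ such that $\Lambda z\succeq\mI$, and $z^-_\eps\preceq z'\preceq z^+_\eps$ whenever $|z'-z|\le\eps$. Then
$$|h(z')-h(z)|\le d(\eps):=h(z^+_\eps)-h(z^-_\eps).$$

For small $\eps$, the segments $[z^-_\eps,z^+_\eps]$ and $[z^+_\eps,z^+_{2\eps}]$ have length $O(\eps)$ and lie at distance at least $\eps$ from the boundary. By Harnack's inequality, $\dot h\asymp\dot h(z^+_\eps)$ on both. Since $z^-_{2\eps}\preceq z^-_\eps$, we get
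$$d(\eps)\le C\eps\,\dot h(z^+_\eps),\qquad d(2\eps)\ge d(\eps)+c\eps\,\dot h(z^+_\eps).$$
Thus $d(2\eps)\ge(1+c)d(\eps)$. For a fixed small $\eps_0$, the values $h(z^\pm_{\eps_0})$ are uniformly bounded. This gives a uniform bound for $h$ and a uniform H\"older modulus. \qed

\subsection{Proof of Lemma~\ref{potential}}

Choose $f$ so that $\Sigma_3$ and $\Sigma_2$ correspond to $[-1,0]$ and $[0,1]$, and let $t(s)$ be the preimage of the point $s\in\Sigma_2$. The triangles stay in a compact nondegenerate family. So the local form of the Schwarz map gives, uniformly,
$$t'(s)\asymp s^{\pi/\xi_{23}-1}(s_1-s)^{\pi/\xi_{12}-1}.$$
In \eqref{conj}, the jumps at $0$ and $1$ therefore contribute $-\al_{23}\log s-\al_{12}\log(s_1-s)+O(1)$. The side $\Sigma_1$ contributes nothing, and $\Sigma_3$ contributes $O(1)$.

For $s,s'\in\Sigma_2$, the estimate for $t'$ gives
$$\log|t(s)-t(s')|=\frac\pi{\xi_{23}}\log(s+\eps)+O\left(1+\Bigl|\log\frac{s'}\eps\Bigr|+\log\frac{s+s'}{|s-s'|}\right).$$
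By \eqref{theta}, the error term has a bounded integral against $|\ta'(s')|\,\md s'$, as one sees by substituting $s'=\eps y$. The total increment of $\ta$ on $\Sigma_2$ is $\ta_{21}+\ta_{23}$. So this side contributes $\xi_{23}^{-1}(\ta_{21}+\ta_{23})\log(s+\eps)+O(1)$. Finally,
$$\frac{\ta_{21}+\ta_{23}}{\xi_{23}}=\al_{23}+\frac{\ta_{21}-\ta_{32}}{\xi_{23}}=\al_{23}+\frac{\pi-2\xi}\xi+O(\eps)=\al_{23}+\beta+O(\eps).$$
Since $\eps\log(s+\eps)$ is bounded, the lemma follows. \qed

\end{document}
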